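\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\del}{\partial}
\newcommand{\delb}{\bar{\partial}}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\nm}[2]{\| #1 \|_{#2}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[The twisted Monge-Amp\`ere estimate by the maximum principle]
{A maximum principle proof of the Evans-Krylov estimate for twisted
Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


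\begin{abstract}
We give a short proof of the $C^{2,\alpha}$ estimate of Streets and Warren for
the twisted Monge-Amp\`ere equations, real and complex, elliptic and parabolic.
The linearized operator satisfies a Bochner inequality, and we show by the
maximum principle that any uniformly parabolic operator with this property has
an interior $C^{1,\alpha}$ estimate. The proof uses no Harnack inequality, third
order estimate, or blowup argument.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Statement of the Estimate}

Let $u$ be a smooth real function of $(x,y) \in \R^k \times \R^l$, or of
$(z,w) \in \CC^k \times \CC^l$, and possibly of time. In these two cases put,
respectively,
\begin{align*}
g_+ = (u_{x_i x_j}),\quad g_- = -(u_{y_i y_j}) \qquad \text{and} \qquad
g_+ = (u_{z_i \bar z_j}),\quad g_- = -(u_{w_i \bar w_j}).
\end{align*}
The real or complex \emph{twisted Monge-Amp\`ere equation} is
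\begin{align} \label{elliptic}
\log \det g_+ - \log \det g_- = 0,
\end{align}
and its \emph{parabolic} counterpart is
\begin{align} \label{parabolic}
u_t = \log \det g_+ - \log \det g_-.
\end{align}
We work on cylinders $Q_r = B_r \times (-r^2,0]$, and view a solution of
\eqref{elliptic} on $B_r$ as a static solution of \eqref{parabolic} on $Q_r$.
The standing hypothesis is that, for some $\lambda, \Lambda > 0$,
\begin{align} \label{bounds}
\lambda I \leq g_{\pm} \leq \Lambda I.
\end{align}
Call a function of the space variables \emph{null} if both of its blocks
$g_{\pm}$ vanish. Neither \eqref{parabolic} nor \eqref{bounds} is affected when
a null function is added to $u$.

The operator in \eqref{elliptic} is concave in one block of the Hessian and
convex in the other, which puts it outside the theorem of Evans \cite{Evans} and
Krylov \cite{Krylov}. Streets and Warren \cite{SW} nevertheless proved a
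$C^{2,\alpha}$ estimate. Guided by the partial Legendre transform, they found a
matrix of second derivatives which a long computation shows to be a subsolution,
and applied to it the Evans-Krylov argument, based on the Krylov-Safonov weak
Harnack inequality. Collins \cite{Collins} reproved the real elliptic case, for
a larger class of operators, from the weak Harnack inequality, the Evans-Krylov
theorem, and a perturbation theorem such as that of Savin \cite{Savin}; see also
\cite{Pingali}. Streets \cite{SBI} extended the method of \cite{SW} to general
pluriclosed flows. Jordan and Streets \cite{JS} then simplified and sharpened
that result through a Calabi-type estimate for the Chern connection of a metric
on $T^{1,0} \oplus \Lambda^{1,0}$; see also \cite{GJS}. For the complementary
problem of bounding second derivatives without \eqref{bounds}, see the recent
paper of Jordan \cite{Jordan}.

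Our aim is an elementary proof of all four cases of \cite[Theorem 1.1]{SW}.

\begin{thm} \label{main}
There are $\alpha \in (0,1)$ and $C$, depending only on $k,l,\lambda,\Lambda$,
with the following property. If $u$ is a smooth solution of the real or complex
equation \eqref{elliptic} on $B_2$, or \eqref{parabolic} on $Q_2$, satisfying
\eqref{bounds}, then for some null function $h$,
\begin{align} \label{mainest}
\nm{u_t}{C^{\alpha}(Q_1)} + \nm{u - h}{C^{2,\alpha}(Q_1)} \leq C.
\end{align}
In particular $\nm{g_{\pm}}{C^{\alpha}(Q_1)} \leq C$. Furthermore:
\begin{itemize}
\item[(a)] In all cases,
$\nm{u}{C^{2,\alpha}(Q_1)} \leq C(1 + \sup_{Q_2} |u|)$.
\item[(b)] In the real cases, $h$ is a polynomial of degree at most two, and so
$[D^2 u]_{C^{\alpha}(Q_1)} \leq C$.
\item[(c)] In the complex cases,
$\nm{\del\delb u}{C^{\alpha}(Q_1)} \leq C(1 + \sup_{Q_2} |\del\delb u|)$.
\end{itemize}
\end{thm}

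\begin{rmk}
The statement printed in \cite{SW} has no $h$. A normalization has to be
understood there, since
\begin{align*}
\tfrac12 (|x|^2 - |y|^2) + M x_1 y_1 \qquad \text{and} \qquad
|z|^2 - |w|^2 + M \Real (z_1^2 \bar w_1)
\end{align*}
are solutions with $g_{\pm} = I$ for every $M$. The proof in \cite{SW} starts
from a bound on the whole Hessian, mixed block included, and ends with a
H\"older bound on that Hessian and on $u_t$. This is contained in
\eqref{mainest}, (b) and (c). Estimate \eqref{mainest} assumes no bound on $u$
or on the mixed block.
\end{rmk}

\subsection{The Method and Its Sources}

Let $\Box = \del_t - \LL$ be the linearization of \eqref{parabolic}. The proof
has two steps.
\begin{enumerate}
\item If $\Box \phi = 0$, then the squared length of $D\phi$, measured with the
coefficients of $\LL$, is a subsolution. This amounts to completing a square.
\item For any uniformly parabolic linear operator with this property, bounded
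solutions have an interior $C^{1,\alpha}$ estimate. This follows from the
maximum principle and one linear Dirichlet problem.
\end{enumerate}
Applying the second step to the first derivatives of $u$ gives the theorem.

The first step is known in geometric form. The complex equation
\eqref{parabolic} defines a pluriclosed flow, hence a generalized Ricci flow up
to diffeomorphisms \cite{ST}, and along such flows there is a parabolic Bochner
formula \cite[Lemma 2.6]{KS}. Closest to our use of it is \cite{SSplit}, where
Streets combined a gradient inequality of this kind with a blowup argument to
prove regularity in complex dimension two. We derive the inequality directly.

The second step is the contribution of this note, and it draws on three older
ideas. Matrix subsolutions are central to \cite{SW}. The subharmonicity of the
Gram matrix of gradients of harmonic functions underlies the rigidity theorems
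of P.~Li \cite{Li} and Cheeger, Colding and Minicozzi \cite{CCM}, and Li, Li and
Zhang \cite{LLZ} brought that method to the Liouville theorem for the complex
Monge-Amp\`ere equation. Selecting a scale at which the supremum of a
subsolution hardly drops is a familiar device in Evans-Krylov theory
\cite{CY, Collins}. Those arguments rest on a mean value or weak Harnack
inequality. Here we only compare the Gram matrix with the solution having the
same boundary values, which is uniformly Lipschitz by Bernstein's method.

\subsection{Outline}

Notation and the choice of $h$ occupy \S\ref{background}. The Bochner inequality
is proved in \S\ref{evolution}. The linear estimate, Theorem \ref{main}, and a
rigidity corollary follow in \S\ref{estimates}.

\section{Background} \label{background}
\subsection{Linear Equations}

We write $D$ for derivatives in the real space variables. H\"older norms refer
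to the parabolic distance, and $\nm{u}{C^{2,\alpha}}$ is the sum of the
$C^{\alpha}$ norms of $u$, $Du$, $D^2u$ and $u_t$. The oscillation of a vector
or matrix valued function is the diameter of its range.

Let $\LL = a^{ij}(x,t) \del_i \del_j$ be an operator with smooth symmetric
coefficients on a cylinder in $\R^N \times \R$, with
$\kappa^{-1} I \leq (a^{ij}) \leq \kappa I$. Set
\begin{align*}
\Box = \del_t - \LL, \qquad \Gamma(\phi,\psi) = a^{ij} \phi_i \psi_j, \qquad
\Gamma(\phi) = \Gamma(\phi,\phi),
\end{align*}
so that $\Box(\phi\psi) = \phi \Box \psi + \psi \Box \phi - 2\Gamma(\phi,\psi)$.

\begin{defn}
A smooth real function $\phi$ is \emph{caloric} if $\Box \phi = 0$. The operator
$\LL$ has the \emph{Bochner property} if $\Box \Gamma(\phi) \leq 0$ whenever
$\phi$ is caloric on a subcylinder.
\end{defn}

This property and the constant $\kappa$ are preserved by translations and
parabolic dilations. Besides the weak maximum principle, we need one classical
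fact about $\Box$ \cite[Chapter 3]{Friedman}: if the coefficients are smooth on
$\overline{Q}_r$, then every continuous function on the parabolic boundary of
$Q_r$ has a continuous extension which is caloric in $Q_r$. Only the existence
of this extension is quoted, and no estimate for it.

\subsection{Null Functions}

The next lemma supplies $h$. It does not involve the equation, and is not needed
for Theorem \ref{main}(a). Let $\Omega$ be the product of the balls of radius
$4/3$ about the origin in the two factors, so that
$B_{4/3} \subset \Omega \Subset B_2$.

\begin{lemma} \label{normalize}
If $f \in C^{\infty}(\overline{\Omega})$ satisfies \eqref{bounds}, there is a
null function $h$ on $\Omega$ with
$\nm{f - h}{L^2(\Omega)} \leq C(k,l,\Lambda)$.
\end{lemma}

\begin{proof}
On either of the two balls, let $\Pi$ be the $L^2$ orthogonal projection onto
the affine functions in the real case, and onto the pluriharmonic functions in
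the complex case. With $\Hess$ denoting the real or complex Hessian accordingly,
every $\psi$ smooth on the closed ball satisfies
\begin{align} \label{poincare}
\nm{\psi - \Pi \psi}{L^2} \leq C \nm{\Hess \psi}{L^2}.
\end{align}
In the real case this is Poincar\'e's inequality applied twice. In the complex
case, the solution of $\Delta \psi_0 = \Delta \psi$ with zero boundary values
obeys $\nm{\psi_0}{W^{2,2}} \leq C \nm{\Delta \psi}{L^2}$, so after subtracting
it we may take $\psi$ harmonic. Expand $\psi = \sum \psi_{pq}$ in harmonic
polynomials homogeneous of degree $p$ in $z$ and $q$ in $\bar z$. These are
mutually orthogonal \cite[Chapter 12]{Rudin}, and those with $pq = 0$ are
pluriharmonic. Thus \eqref{poincare} follows from
\begin{align*}
\nm{\psi - \Pi\psi}{L^2}^2 \leq \sum_{p,q} (pq)^2 \nm{\psi_{pq}}{L^2}^2
= \Big\| \sum_{i,j} z_i \bar z_j \psi_{z_i \bar z_j} \Big\|_{L^2}^2.
\end{align*}

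Applying $\Pi$ in the first or second group of variables gives commuting
orthogonal projections $\Pi_{\pm}$ of $L^2(\Omega)$. The function
$h = \Pi_+ \Pi_- f$ is null as a distribution, hence harmonic and smooth. Since
$f - h = (f - \Pi_+ f) + \Pi_+ (f - \Pi_- f)$, the bound follows from
\eqref{poincare} on each slice.
\end{proof}

\section{Evolution Equations} \label{evolution}

Given a solution of \eqref{parabolic} with $g_{\pm} > 0$, let $g$ be the block
diagonal matrix with blocks $g_+$ and $g_-$. The linearized operator is
$\LL \phi = \tr (g^{-1} \Hess \phi)$. Under \eqref{bounds} it is, in real
coordinates, an operator as in \S\ref{background}, with
$\kappa = \kappa(\lambda,\Lambda)$. Differentiating \eqref{parabolic} once shows
that $u_t$ and the components of $Du$ are caloric.

\begin{prop} \label{bochner}
The linearized operator $\LL$ has the Bochner property.
\end{prop}

\begin{proof}
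\emph{Complex case.} Let $\phi$ be caloric, and let $p,q,r$ index the
coordinates $(z,w)$. Then $\Gamma(\phi) = v^* g^{-1} v$, where $v$ is the column
vector $(\del_p \phi)$. We compute at one point. Linear changes of $z$ and of
$w$ only add a constant to the right side of \eqref{parabolic}, which disappears
on differentiation, so we may assume $g = I$ there. Let $\xi$ be the value of
$v$ at this point, regarded as a constant vector. For derivatives in any real
direction we have $(g^{-1})' = -g'$ and $(g^{-1})'' = -g'' + 2g'g'$, whence
\begin{align*}
\Gamma(\phi)' = 2 \Real \xi^* v' - \xi^* g' \xi, \qquad
\Gamma(\phi)'' = 2 \Real \xi^* v'' - \xi^* g'' \xi + 2 |v' - g' \xi|^2.
\end{align*}
In $\LL = \sum_q \del_q \del_{\bar q}$ the squares add up to
$\sum_q (|\del_q v - (\del_q g)\xi|^2 + |\del_{\bar q} v - (\del_{\bar q} g)\xi|^2)$.
Keeping only the second family,
\begin{align} \label{three}
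\Box \Gamma(\phi) \leq 2 \Real \xi^* \Box v - \xi^* (\Box g) \xi
- \sum_q |\del_{\bar q} v - (\del_{\bar q} g) \xi|^2.
\end{align}

Split the constant vector field $\sum_r \xi_r \del_{\bar r}$ into its $z$ part
$X_+$ and its $w$ part $X_-$. Write $\Phi_+ = (\phi_{z_i \bar z_j})$ and
$\Phi_- = (\phi_{w_i \bar w_j})$, and give matrices the inner product
$\langle S,T \rangle = \tr (S T^*)$. For any constant complex vector field $X$,
differentiating $\Box \phi = 0$ once and \eqref{parabolic} twice gives
\begin{align*}
\Box (X \phi) = - \sum_{\pm} \langle X g_{\pm}, \Phi_{\pm} \rangle, \qquad
\Box (\bar X X u) = - |X g_+|^2 + |X g_-|^2.
\end{align*}
Now $\Real \xi^* v = \Real\, (X_+ + X_-) \phi$ and
$\xi^* g \xi = \bar X_+ X_+ u - \bar X_- X_- u$, so the first two terms of
\eqref{three} are
\begin{align}
2 \Real \xi^* \Box v &= - 2 \Real \sum_{\pm}
\langle X_{\pm} g_{\pm} + X_{\mp} g_{\pm}, \Phi_{\pm} \rangle, \label{first} \\
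- \xi^* (\Box g) \xi &= \sum_{\pm}
\left( |X_{\pm} g_{\pm}|^2 - |X_{\mp} g_{\pm}|^2 \right). \label{second}
\end{align}
The $p$-th entry of $\del_{\bar q} v - (\del_{\bar q} g)\xi$ is
$\phi_{p \bar q} - \sum_r \xi_r \del_{\bar q} g_{p \bar r}$, with $r$ running
over the block containing $p$. When $q$ also lies in this block,
$\del_{\bar q} g_{p \bar r} = \del_{\bar r} g_{p \bar q}$. Discarding the other
pairs $(p,q)$, we get
\begin{align} \label{third}
- \sum_q |\del_{\bar q} v - (\del_{\bar q} g) \xi|^2
\leq - \sum_{\pm} |\Phi_{\pm} - X_{\pm} g_{\pm}|^2.
\end{align}
In the sum of \eqref{first}, \eqref{second} and \eqref{third} all terms
containing $X_{\pm} g_{\pm}$ cancel, leaving
\begin{align*}
\Box \Gamma(\phi) \leq - |\Phi_+ + X_- g_+|^2 - |\Phi_- + X_+ g_-|^2 \leq 0.
\end{align*}

\emph{Real case.} Substitute $x = z + \bar z$ and $y = w + \bar w$ in $u$ and
$\phi$. Then $\del_z, \del_{\bar z}$ both act as $\del_x$, and
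$\del_w, \del_{\bar w}$ both act as $\del_y$. So $g$, $\LL$, $\Gamma$ and
equation \eqref{parabolic} become their complex versions, and the complex case
applies.
\end{proof}

\begin{rmk}
In the real case the matrix of \cite{SW} is the Gram matrix, with respect to
$\Gamma$, of the caloric functions $u_{x_i}$ and $-y_j$. Its subsolution
property is therefore an instance of Proposition \ref{bochner}.
\end{rmk}

\section{H\"older Estimates} \label{estimates}
\subsection{Operators with the Bochner Property}

Throughout this subsection $\LL$ is an arbitrary operator as in
\S\ref{background} with the Bochner property. Constants depend only on $N$ and
$\kappa$ unless indicated otherwise.

\begin{lemma} \label{lipschitz}
If $\phi$ is caloric on $Q_1$ and $|\phi| \leq 1$, then $|D\phi| \leq C$ on
$Q_{1/2}$, and $\osc_{Q_{\theta}} \phi \leq C \theta$ for
$0 < \theta \leq 1/2$.
\end{lemma}

\begin{proof}
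We use Bernstein's method. Fix a smooth cutoff $0 \leq \eta \leq 1$ equal to $1$
on $Q_{1/2}$ and to $0$ on the parabolic boundary of $Q_{3/4}$. Put
\begin{align*}
\gamma = \Gamma(\phi), \qquad K = 1 + \sup |\Box (\eta^2) + 8 \Gamma(\eta)|,
\qquad Z = \eta^2 \gamma + K \phi^2.
\end{align*}
Consider a maximum point of $Z$ on $\overline{Q}_{3/4}$. If $\eta = 0$ there,
then $Z \leq K$. Otherwise $DZ = 0$, that is,
$\eta D\gamma = -2 \gamma D\eta - 2K \eta^{-1} \phi D\phi$, and
\begin{align*}
0 \leq \Box Z \leq \gamma \Box (\eta^2) - 4 \eta \Gamma(\eta,\gamma) - 2K\gamma
\leq - K \gamma + 8 K \eta^{-1} \sqrt{\Gamma(\eta) \gamma}.
\end{align*}
Hence $\eta^2 \gamma \leq 64 \Gamma(\eta)$ at that point. In both cases
$Z \leq C$, which bounds $D\phi$ on $Q_{1/2}$.

Next, $b = \theta + \theta^{-1} (|x|^2 + 2N\kappa (t + \theta^2))$ satisfies
$\Box b \geq 0$. On the parabolic boundary of $B_{1/2} \times (-\theta^2, 0]$ we
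have $|\phi - \phi(0,-\theta^2)| \leq C|x| \leq Cb$, using the gradient bound on
the bottom and $|\phi| \leq 1$ on the side. By the maximum principle
$|\phi - \phi(0,-\theta^2)| \leq Cb$ inside as well, and $b \leq C\theta$ on
$Q_{\theta}$.
\end{proof}

\begin{lemma} \label{decay}
There is $\sigma = \sigma(N,\kappa) \in (0,1/2)$ such that every caloric $\phi$
on $Q_1$ with bounded gradient satisfies
\begin{align*}
\osc_{Q_{\sigma}} D\phi \leq \tfrac12 \osc_{Q_1} D\phi.
\end{align*}
\end{lemma}

\begin{proof}
Linear functions are caloric, so we may assume $D\phi(0,0) = 0$ and
$\osc_{Q_1} D\phi = 1$. Let $\phi_0 = \phi$ and $\phi_i = x_i$ for
$1 \leq i \leq N$, and form the Gram matrix
\begin{align*}
W = \big( \Gamma(\phi_i,\phi_j) \big)_{0 \leq i,j \leq N}.
\end{align*}
For each constant $e \in \R^{N+1}$ we have $e^T W e = \Gamma(\sum e_i \phi_i)$.
Consequently $0 \leq W \leq CI$, and $\Box W \leq 0$ by the Bochner property.

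Let $\theta = 1/m$, where the integer $m \geq 2$ is chosen below, and let
$\tau(r) = \max_{\overline{Q}_r} \tr W$. The differences
$\tau(r) - \tau(\theta r)$ for $r = \theta, \theta^2, \dots, \theta^m$ have sum
at most $C$. For one of these $m$ radii, therefore,
\begin{align} \label{drop}
\tau(r) - \tau(\theta r) \leq C \theta.
\end{align}
Let $H$ be the symmetric matrix of caloric functions on $Q_r$ which equals $W$
on the parabolic boundary. The maximum principle gives
\begin{align*}
W \leq H, \qquad \tr H \leq \tau(r).
\end{align*}
In particular $0 \leq H \leq CI$, so Lemma \ref{lipschitz}, rescaled and applied
to each entry, yields $\osc_{Q_{\theta r}} H \leq C\theta$.

Choose $P \in \overline{Q}_{\theta r}$ with $\tr W(P) = \tau(\theta r)$. The
matrix $H(P) - W(P)$ is nonnegative, and by \eqref{drop} its trace is at most
$C\theta$. Hence, on $Q_{\theta r}$,
\begin{align*}
W \leq H \leq H(P) + C\theta I \leq W(P) + C' \theta I.
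\end{align*}
Test this on $e = (1, -D\phi(P))$. Here $|e|^2 \leq 2$, and
$e^T W e = \Gamma(\phi - D\phi(P) \cdot x)$ vanishes at $P$. We obtain
\begin{align*}
|D\phi - D\phi(P)|^2 \leq \kappa\, e^T W e \leq 2 \kappa C' \theta
\qquad \text{on } Q_{\theta r}.
\end{align*}
Since $C'$ does not depend on $m$, we can fix $m$ with
$2\kappa C'\theta \leq 1/16$, and then take $\sigma = \theta^{m+1}$.
\end{proof}

\begin{thm} \label{linear}
There is $\alpha = \alpha(N,\kappa) \in (0,1)$ such that, for $0 < r < R$, every
caloric $\phi$ on $Q_R$ satisfies
\begin{align*}
\nm{\phi}{C^{\alpha}(Q_r)} + \nm{D\phi}{C^{\alpha}(Q_r)}
\leq C(N,\kappa,r,R) \sup_{Q_R} |\phi|.
\end{align*}
\end{thm}

\begin{proof}
Assume $|\phi| \leq 1$, and define $\alpha$ by $\sigma^{\alpha} = 1/2$. Let
$P \in Q_r$ and $\rho \leq (R-r)/2$. On $P + Q_{\rho}$, Lemma \ref{lipschitz}
gives $|D\phi| \leq C$ and $\osc \phi \leq C\rho$, and iterating Lemma
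\ref{decay} gives $\osc D\phi \leq C\rho^{\alpha}$. Here $C$ also depends on
$R - r$. To compare two nearby points of $Q_r$, take $P$ to be the later one.
\end{proof}

\subsection{Application to the Twisted Equations}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v$ be any solution of \eqref{parabolic} and \eqref{bounds} on $Q_{4/3}$,
and set $M = 1 + \nm{v(\cdot,0)}{L^2(B_{4/3})}$. These two conditions bound
$v_t$ and the Euclidean Laplacian $\Delta v$. In particular
$\nm{v(\cdot,t)}{L^2(B_{4/3})} \leq CM$ for every $t$. On each time slice, the
interior gradient estimate for Poisson's equation gives
\begin{align*}
\sup_{B_{5/4}} \left( |v| + |Dv| \right)
\leq C \Big( \nm{v}{L^2(B_{4/3})} + \sup_{B_{4/3}} |\Delta v| \Big) \leq CM.
\end{align*}
So $v_t$ and the components of $Dv$ are caloric functions bounded by $CM$ on
$Q_{5/4}$. By Proposition \ref{bochner}, Theorem \ref{linear} applies to them,
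and
\begin{align} \label{final}
\nm{v_t}{C^{\alpha}(Q_{9/8})} + \nm{v}{C^{2,\alpha}(Q_{9/8})} \leq CM.
\end{align}
The choice $v = u$ proves (a). The choice $v = u - h$, with $h$ obtained from
Lemma \ref{normalize} for $f = u(\cdot,0)$, has $M \leq C$ and proves
\eqref{mainest}.

In the real case, every third derivative of $h$ involves two $x$ variables or
two $y$ variables, so it vanishes. This proves (b). In the complex case, the
entries of $\del\delb h$ are harmonic and independent of $t$, and by
\eqref{final} they are bounded on $B_{9/8}$ by $C + \sup_{Q_2} |\del\delb u|$.
The interior gradient estimate for harmonic functions, together with
\eqref{mainest}, proves (c).
\end{proof}

\begin{cor}
Suppose $u$ satisfies \eqref{parabolic} and \eqref{bounds} on the whole space
for $t \leq 0$. Then $u_t$ and $g_{\pm}$ are constant. In the real case $D^2 u$
is constant, and in the complex case $\del\delb u$ is constant if it is bounded.
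\end{cor}

\begin{proof}
By Theorem \ref{main} for $R^{-2} u(R\,\cdot, R^2 t)$, each of these quantities
has $C^{\alpha}$ seminorm $O(R^{-\alpha})$ on $Q_R$. Let $R \to \infty$.
\end{proof}

\end{document}
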